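\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}[lm]{Theorem}
\newtheorem{prop}[lm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lm]{Definition}
\newtheorem{ex}[lm]{Example}
\newtheorem{rmk}[lm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\E}{\mathbb E}
\newcommand{\ti}{\mathrm i}
\newcommand{\eps}{\varepsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\cE}{\mathcal E}
\newcommand{\sa}{\mathsf a}
\newcommand{\sbb}{\mathsf b}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\Sine}{\mathrm{Sine}_1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{GOE Statistics for Fully Deterministic Skew-Shift Matrices}
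\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider matrices filled with the values of the cosine along one orbit of the skew-shift. No entry and no parameter is random. For a residual set of frequencies and starting points, we prove that along a sequence of sizes the singular values have the local statistics of the Gaussian Orthogonal Ensemble. The same holds for the matrices $\cos(2\pi\omega((j+k)^2+j))$ when $\omega$ is well approximated by fractions with prime denominator.
\end{abstract}

\maketitle

\section{Introduction}

The local statistics of random matrices are observed in spectra that contain no randomness at all. The Bohigas--Giannoni--Schmit conjecture and Montgomery's pair correlation conjecture are the best-known instances. Proofs of universality, in contrast, use a large supply of random variables. A Wigner matrix has order $N^2$ of them \cite{EY}. Random regular graphs of fixed degree, for which bulk universality was proved very recently \cite{OAI,HHW}, still carry order $N\log N$ random bits.

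Adhikari, Lemm and Yau \cite{ALY} proposed to approach the deterministic problem through matrices whose entries are sampled along orbits of a dynamical system. For the skew-shift, they proved the global semicircle law when every row has its own random starting point; see also \cite{CL}. They observed random matrix level spacings numerically for some fully deterministic variants, and posed the problem of deriving such statistics from the underlying dynamics. Adhikari and Lemm then obtained a local law for rows with random polynomial phases \cite{AL1}. In \cite{AL2} they proved universality for a matrix filled with a single orbit of the doubling map. There the starting point is random and its binary digits supply order $N^2$ independent bits. The skew-shift has zero entropy and offers no such supply, and it was left open in \cite{AL2}.

This paper treats the skew-shift and removes the randomness altogether. Its \textit{main result} is the following.

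\medskip
\textit{The GOE universality class contains fully deterministic skew-shift matrices.}
\medskip

We take the array of \cite{AL2} with the observable $\cos 2\pi x$ and put the skew-shift in place of the doubling map. For a residual set of frequencies and starting points, the resulting individual matrices have GOE spacing statistics along a sequence of sizes. There are also examples with no unspecified parameter. For instance, the unfolded bulk spacings of the singular values of
\begin{equation}\label{eq:example}
\left(\cos\frac{2\pi\lfloor\sqrt p\rfloor\,((j+k)^2+j)}{p}\right)_{0\le j,k<N},\qquad N=p-\lfloor(\log p)^{1/10}\rfloor,
\end{equation}
converge to the GOE gap distribution as $p\to\infty$ through the primes. We know of no earlier proof of random matrix spacings for a skew-shift matrix without randomness.

The result is a matrix analog of a theorem of Rudnick, Sarnak and Zaharescu \cite{RSZ}, which was one of the motivations of \cite{ALY}. They showed that $n^2\omega \bmod 1$ has Poisson statistics along a subsequence if $|\omega-a/p|<p^{-3}$ for infinitely many fractions with $p$ prime. Our hypothesis for the second family in the abstract is nearly the same. The scope is also limited in the same way: we treat special sizes and a set of parameters of measure zero. Badly approximable frequencies, and the particular models simulated in \cite{ALY}, remain open.

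Several ingredients come from earlier work. At size exactly $p$ our matrices are solvable, because they are related to the quantized skew translations of Marklof and Rudnick \cite{MR}. Deleting rows and columns then acts like inserting point scatterers, a mechanism studied in physics since \v Seba \cite{Seba}; see \cite{Yur} for many scatterers. The use of Deligne's equidistribution theorem for spacing problems goes back to Katz and Sarnak \cite{KS}. In their work the level repulsion comes from a large monodromy group. Here monodromy only provides independence, and the repulsion is created by the truncation. We identify the limit with the loop equation criterion of Bourgade and Huang \cite{BH}. The idea of obtaining these equations from a Schwinger--Dyson equation and a weak form of quantum ergodicity appears in \cite{GHW}.

The paper is organized as follows.
\begin{itemize}
\item Section \ref{sec:model} defines the matrices and states the local law, universality and delocalization.
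\item Section \ref{sec:solvable} diagonalizes the matrix of size $p$ and proves the local law.
\item Section \ref{sec:compare} compares the spectrum near a typical energy with a random model.
\item Section \ref{sec:locallaw} proves a local law for the random model.
\item Section \ref{sec:loop} derives its loop equations.
\item Section \ref{sec:conclusion} completes the proofs.
\end{itemize}

\section{Model and main result}\label{sec:model}

\subsection{Skew-shift matrices}
We write $e(t)=e^{2\pi\ti t}$, $e_p(t)=e(t/p)$, and $\|t\|$ for the distance from $t\in\R$ to $\Z$. The skew-shift with frequency $\omega$ is the map $T(x,y)=(x+y,y+\omega)$ of $\T^2$. With $f(x,y)=\cos2\pi x$, our first family is
\begin{equation}\label{eq:orbit}
X_{jk}=\frac{1}{\sqrt N}f\big(T^{2Nj+k}(x,y)\big),\qquad 0\le j,k<N.
\end{equation}
Explicitly, $f(T^n(x,y))=\cos2\pi\big(x+ny+\binom n2\omega\big)$. Up to moving the starting point by one step, \eqref{eq:orbit} is the single-orbit array of \cite{AL2}. Our second family is
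\begin{equation}\label{eq:closed}
X_{jk}=\frac1{\sqrt N}\cos\big(2\pi\omega((j+k)^2+j)\big),\qquad 0\le j,k<N.
\end{equation}
As in \cite{ALY}, each row of \eqref{eq:closed} follows its own orbit. The frequency is $2\omega$ and row $j$ starts at $(\omega(j^2+j),\omega(2j+1))$.

Let $\sigma_1\le\dots\le\sigma_N$ be the singular values of $X$. The eigenvalues of the Hermitization
\[
H_X=\begin{pmatrix}0&X\\X^T&0\end{pmatrix}
\]
are $\pm\sigma_i$. The limiting density of the $\sigma_i$ will be
\[
\rho(E)=\frac{2}{\pi\sqrt{1-E^2}},\qquad 0<E<1.
\]

\subsection{Admissible sequences}
Both families are covered by one arithmetic condition.

\begin{defn}\label{def:adm}
A sequence of real matrices $X$, indexed by an infinite set of primes $p$, is \textit{admissible} if the following holds. The size of $X$ is $N=p-K$, where $K\to\infty$ and $K\le(\log p)^{1/10}$. Its entries are
\begin{equation}\label{eq:adm}
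X_{jk}=\frac1{\sqrt N}\cos2\pi\Big(x+\eps k+\frac{\alpha(Lj+k+c)^2+\tau Lj}{p}\Big)+\Delta_{jk},\qquad 0\le j,k<N.
\end{equation}
Here $x\in\R$, $|\eps|\le(\log p)^2/p^2$, $\alpha,L,\tau\in\F_p^\times$ and $c\in\F_p$ may depend on $p$, and $\Delta$ has operator norm $o(1/p)$. Finally, put $D=2K$ and list the residues
\[
-Lj-\frac{\tau}{4\alpha}\quad(N\le j<p),\qquad k+c\quad(N\le k<p)
\]
as $r_1,\dots,r_D\in\F_p$. We require the non-resonance condition
\begin{equation}\label{eq:nonres}
2\tau(r_i-r_{i'})\not\equiv l\pmod p\qquad\text{for all } i\ne i' \text{ and all integers } |l|\le\log p.
\end{equation}
\end{defn}

\begin{prop}\label{prop:adm}
\begin{enumerate}
\item[(i)] There is a dense $G_\delta$ set of pairs $(\omega,y)\in\T^2$ with the following property. Along an infinite set of primes, and for every $x$, the matrices \eqref{eq:orbit} of size $N=p-\lfloor(\log p)^{1/10}\rfloor$ are admissible.
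\item[(ii)] Suppose that along an infinite set of primes $K\to\infty$, $K\le(\log p)^{1/10}$, and
\[
p^2\|p\omega\|\to0,\qquad \|q\omega\|\ge\frac{3\log p}{p}\quad\text{for }1\le q\le 8K,
\]
where $\omega$ may depend on $p$. Then the matrices \eqref{eq:closed} of size $N=p-K$ are admissible.
\end{enumerate}
\end{prop}

\begin{ex}
Part (ii) applies to every fixed irrational $\omega$ with $\liminf_{p\text{ prime}}p^2\|p\omega\|=0$, provided $K$ grows slowly enough. It also applies to $\omega=\lfloor\sqrt p\rfloor/p$ along all primes, which gives \eqref{eq:example}.
\end{ex}

From now on, $X$ is an admissible sequence and $I\subset(0,1)$ is a compact interval of positive length.

\subsection{First result: local law}
\begin{thm}[Local law]\label{thm:local}
Uniformly over intervals $I'\subset I$,
\[
\#\{i:\sigma_i\in I'\}=N\int_{I'}\rho(E)\,dE+O\big((\log N)^2\big).
\]
\end{thm}

\subsection{Main result: universality}
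The unfolded spectrum seen from an energy $E$ is the configuration
\[
Z_X(E)=\sum_{i=1}^N\delta_{N\rho(E)(\sigma_i-E)}.
\]
Since $X$ is deterministic, statistics arise only from varying $E$. Let $\Sine$ be the bulk scaling limit of the GOE, which is a simple stationary point process. The \textit{GOE gap law} is the law of the distance from a typical point of $\Sine$ to the next one, at intensity $1$.

\begin{thm}[Universality]\label{thm:main}
Let $X$ be admissible, for example one of the sequences in Proposition \ref{prop:adm}.
\begin{enumerate}
\item[(i)] If $E$ is uniformly distributed in $I$, then $Z_X(E)$ converges in distribution, in the vague topology, to $\Sine$ with intensity $1$.
\item[(ii)] The empirical distribution of the spacings $N\rho(\sigma_i)(\sigma_{i+1}-\sigma_i)$, $\sigma_i\in I$, converges weakly to the GOE gap law.
\end{enumerate}
\end{thm}

\begin{rmk}
The symmetry class is orthogonal because $f$ is real. For a residual set of parameters in \eqref{eq:orbit}, passing to a subsequence is unavoidable. Indeed, the rank of \eqref{eq:orbit} is bounded in $N$ when $\omega$ and $y$ are rational. By Baire's theorem, a residual set of $(\omega,y)$ therefore has a second sequence of sizes along which the singular value distribution collapses to $\delta_0$.
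\end{rmk}

\subsection{Delocalization of eigenvectors}
\begin{thm}[Delocalization]\label{thm:deloc}
For all but $o(N)$ of the indices $i$ with $\sigma_i\in I$, every unit vector $w$ with $H_Xw=\sigma_iw$ satisfies $\|w\|_\infty^2\le(\log N)^3/N$.
\end{thm}

\subsection{Proof strategy}
\begin{itemize}
\item Up to small errors, $H_X$ is obtained by deleting $D$ rows and columns from a matrix of size $2p$. Locally, the spectrum of that matrix consists of two arithmetic progressions. The entries of its eigenvectors are cubic exponential sums, known as Birch sums.
\item Near a given energy, the spectrum of $H_X$ is essentially determined by $O(D^7)$ of these sums. As the energy varies they become independent. This leads to a random model, in which a diagonal matrix is compressed to the orthogonal complement of $D$ random vectors.
\item For the random model we prove a local law and a quantum ergodicity estimate. One integration by parts then gives the loop equations of $\Sine$ as $D\to\infty$.
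\end{itemize}

Besides standard concentration inequalities, we use the results of Deligne and Katz recalled in Section \ref{sec:birch} and the following criterion. It is a special case of \cite[Theorem 1.9]{BH} with $\beta=1$; see \cite{Ria} for a second proof of the underlying characterization.

\begin{thm}[Bourgade--Huang]\label{thm:BH}
Let $s_n(z)=\sum_\gamma(\lambda_\gamma-z)^{-1}$ be a sequence of finite sums with random real poles, such that $s_n(z)$ has finite moments of all orders for $z\notin\R$. Suppose that for every $q\ge0$, uniformly for $z,w_1,\dots,w_q$ in compact subsets of $\C\setminus\R$,
\begin{equation}\label{eq:loop}
\E\Big[\big(s_n(z)^2+s_n'(z)+1\big)\prod_{r=1}^qs_n(w_r)+2\sum_{r=1}^q\partial_{w_r}\Big(\frac{s_n(z)-s_n(w_r)}{z-w_r}\Big)\prod_{r'\ne r}s_n(w_{r'})\Big]\longrightarrow0.
\end{equation}
Then the poles of $s_n$ converge in distribution to $\Sine$ with intensity $1/\pi$.
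\end{thm}

Throughout, $p$ is large. The constants in $O(\cdot)$ and $\lesssim$ may depend on fixed intervals, compact sets and exponents, but not on $p$, $D$ or the parameters in \eqref{eq:adm}.

\section{Step I: Reduction to a solvable matrix}\label{sec:solvable}

\subsection{Diagonalization}
Put $x'=x+\eps(p-1)/2$ and define the $p\times p$ matrices
\[
U_{jk}=p^{-1/2}e(x')\,e_p\big(\alpha(Lj+k+c)^2+\tau Lj\big),\qquad
\Theta=\diag\big(e(\eps(k-\tfrac{p-1}2))\big),
\]
with $0\le j,k<p$. Then $\sqrt{N/p}\,(X-\Delta)$ is the upper left $N\times N$ corner of $\Re(U\Theta)$, where the real part is taken entrywise. With $\kappa=1/(12\alpha\tau)\in\F_p$, define the Birch sum
\[
A(t)=p^{-1/2}\sum_{\xi\in\F_p}e_p(\kappa\xi^3+t\xi),\qquad t\in\F_p.
\]
It is real, and $|A(t)|\le2$ by Weil's bound. Set
\[
u_t(j)=p^{-1/2}A\Big(t-Lj-\frac\tau{4\alpha}\Big),\qquad v_t(k)=p^{-1/2}A(t+k+c).
\]

\begin{lm}\label{lm:diag}
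The families $(u_t)$ and $(v_t)$ are orthonormal bases of $\R^p$. There is $\varphi_0\in\R$ such that
\begin{equation}\label{eq:Uv}
Uv_t=e^{\ti\varphi_0}e_p(\tau t)\,u_t\qquad\text{for all }t\in\F_p.
\end{equation}
In particular, $U$ is unitary. Moreover, $|\sum_ke_p(\xi k)v_t(k)v_{t'}(k)|=p^{-1/2}$ for all $t,t'$ and all $\xi\ne0$.
\end{lm}

\begin{proof}
Summing over $k$ first gives
\[
\sum_ke_p(\xi k)v_t(k)v_{t'}(k)=\frac{e_p(-\xi c)}p\sum_{\xi_1+\xi_2=-\xi}e_p\big(\kappa(\xi_1^3+\xi_2^3)+t\xi_1+t'\xi_2\big).
\]
For $\xi=0$ this equals $\delta_{tt'}$. For $\xi\neq0$ the phase is quadratic in $\xi_1$ with leading coefficient $-3\kappa\xi\neq0$, so the modulus is $p^{-1/2}$. The $u_t$ are orthonormal for the same reason.

Write $r=Lj$ and $\mathfrak g=p^{-1/2}\sum_we_p(\alpha w^2)$, so that $|\mathfrak g|=1$. Completing the square in $k$ gives
\[
(Uv_t)(j)=e(x')\,\mathfrak g\,e_p(\tau r)\,\frac1p\sum_\xi e_p\Big(\kappa\xi^3-\frac{\xi^2}{4\alpha}+\xi(t-r)\Big).
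\]
Replace $\xi$ by $\xi+\tau$. Since $3\kappa\tau=1/(4\alpha)$, the phase becomes
\[
\kappa\xi^3+\xi\Big(t-r-\frac\tau{4\alpha}\Big)+\tau t-\tau r+\Big(\kappa\tau^3-\frac{\tau^2}{4\alpha}\Big).
\]
This proves \eqref{eq:Uv}.
\end{proof}

Let $\mathbf H$ and $\mathbf V$ be the Hermitizations of $\Re U$ and $\Re(U(\Theta-1))$. For $\mu\in\Z/2p\Z$ put $t(\mu)=\mu/(2\tau)\in\F_p$ and
\[
\theta_\mu=\frac{\pi\mu}p+\varphi_0,\qquad\psi_\mu=\frac1{\sqrt2}\big(u_{t(\mu)},(-1)^\mu v_{t(\mu)}\big).
\]
We have $e_p(\tau t(\mu))=(-1)^\mu e^{\ti\pi\mu/p}$. Hence the $\psi_\mu$ form an orthonormal basis of $\R^{2p}$, and
\begin{equation}\label{eq:eigen}
\mathbf H\psi_\mu=\cos\theta_\mu\,\psi_\mu,\qquad\|\psi_\mu\|_\infty^2\le2/p.
\end{equation}

The Fourier coefficients of $k\mapsto\Theta_{kk}-1$ on $\Z/p\Z$ are geometric sums. The one at frequency $0$ is $O(\eps^2p^2)$, and the one at $0<|\xi|<p/2$ is $O(|\eps|p/|\xi|)$. By \eqref{eq:Uv}, $u_t^TU$ is a unimodular multiple of $v_t^T$. The last part of Lemma \ref{lm:diag} therefore gives the second of the bounds
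\begin{equation}\label{eq:V}
\|\mathbf V\|\lesssim\frac{(\log p)^2}p,\qquad\max_{\mu,\mu'}|\psi_\mu^T\mathbf V\psi_{\mu'}|\lesssim\frac{(\log p)^3}{p^{3/2}}.
\end{equation}
The first follows from $\|\Theta-1\|\le\pi|\eps|p$.

Let $H^0$ and $H$ be the minors of $\mathbf H$ and $\mathbf H+\mathbf V$ obtained by deleting the $D$ coordinates with $j\ge N$ or $k\ge N$. Then
\begin{equation}\label{eq:HHX}
\|H\|\le1,\qquad\big\|\sqrt{N/p}\,H_X-H\big\|=o(1/p).
\end{equation}

\subsection{Proof of Theorem \ref{thm:local}}
By \eqref{eq:eigen}, $\mathbf H$ has $p\int_{I'}\rho+O(1)$ eigenvalues in any interval $I'\subset(0,1)$. By interlacing, the count for $H^0$ differs from this by at most $D$. By \eqref{eq:V}, \eqref{eq:HHX} and Weyl's inequality, corresponding eigenvalues of $H^0$ and $H_X$ differ by $O((\log p)^2/p)$. Since $\rho$ is bounded near $I$, the theorem follows.\qed

\subsection{Proof of Proposition \ref{prop:adm}}
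(i) Let $K=\lfloor(\log p)^{1/10}\rfloor$, $L=2N$ and $d=\lfloor(\log p)^2\rfloor$. Consider the parameters
\[
\omega=\frac ap,\qquad y=\frac{c'}p+\frac d{pL},\qquad 1\le a<p,\quad 0\le c'<p.
\]
Define $\alpha=a/2$, $c=(c'-\alpha)/(2\alpha)$ and $\tau=d/L$ in $\F_p$. For $n=Lj+k$,
\[
ny+\binom n2\omega\equiv\frac{\alpha(n+c)^2-\alpha c^2+\tau Lj}p+\frac{d}{pL}\,k\pmod 1.
\]
Thus \eqref{eq:orbit} has the form \eqref{eq:adm}, with a new value of $x$, with $\eps=d/(pL)$, and with $\Delta=0$.

We check \eqref{eq:nonres}, using $L\equiv-2K$. For two rows, the left side is $2dq$ with $0<|q|<K$, and $\log p<|2dq|<p/2$. For two columns it is $dq/K$ with $0<|q|<K$. A congruence $dq\equiv Kl$ with $|l|\le\log p$ would be an equality of integers, which contradicts $d>K\log p$. For a row and a column, the left side is a nonconstant affine function of $c'$. So for each $a$, condition \eqref{eq:nonres} excludes at most $K^2(2\log p+1)$ values of $c'$.

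The remaining pairs $(\omega,y)$ are $O((\log p)^2/p)$-dense in $\T^2$. Let $\mathcal U_p$ be their open $p^{-6}$-neighborhood. Since $n\le2p^2$, moving within this distance changes every phase by $O(p^{-2})$. This produces an error $\Delta$ of Hilbert--Schmidt norm $O(p^{-3/2})$. The set $\bigcap_P\bigcup_{p\ge P}\mathcal U_p$ is the required dense $G_\delta$.

(ii) Write $\omega=a/p+\omega'$ with $\omega'=o(p^{-3})$. Take $\alpha=\tau=a$, $L=1$ and $c=x=\eps=0$. The left side of \eqref{eq:nonres} is then $aq$ or $aq/2$ for an integer $0<|q|\le8K$. The hypothesis gives $\|aq/p\|>2(\log p)/p$ for these $q$, so $a\not\equiv0$ and \eqref{eq:nonres} holds.

It remains to bound $\Delta$. Expand $e(\omega'((j+k)^2+j))$ as a power series in $j$ and $k$. Entrywise multiplication of $U$ by a monomial $j^{n}k^{n'}$ is multiplication on the left and right by diagonal matrices, so the result has norm at most $p^{n+n'}$. Hence $\|\Delta\|\lesssim\exp(10\pi|\omega'|p^2)-1=o(1/p)$.\qed

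\section{Step II: Replacing Birch sums by independent variables}\label{sec:compare}

\subsection{Independence of Birch sums}\label{sec:birch}
The Sato--Tate law is the measure $\frac1{2\pi}\sqrt{4-y^2}\,dy$ on $[-2,2]$. It has mean $0$ and variance $1$. Its orthonormal polynomials are given by $P_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$.

We use the following facts. The normalized Fourier transform $\mathcal A$ of the Artin--Schreier sheaf of $\kappa\xi^3$ is lisse of rank $2$ on the affine line over $\F_p$. It is pure of weight $0$, its trace function is $-A(t)$, and both of its slopes at infinity equal $3/2$. For $p>7$, its geometric and arithmetic monodromy groups are $\mathrm{SL}_2$ \cite[Theorem 19 and Corollary 20]{Katz87}. The next lemma is of a well-known type \cite{FKM,KSa}. We include the proof because we need the dependence on the number of factors.

\begin{lm}\label{lm:indep}
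Let $\phi_1,\dots,\phi_d$ be distinct maps $\F_p\to\F_p$ of the form $t\mapsto\pm t+c_i$, and let $n_1,\dots,n_d\ge0$ be integers, not all zero. If $\nu$ is uniform on an interval of integers of length between $\delta p$ and $p$, then
\[
\Big|\E\prod_{i=1}^dP_{n_i}\big(A(\phi_i(\nu/\tau))\big)\Big|\le C_\delta\frac{\log p}{\sqrt p}\prod_{i=1}^d(n_i+1).
\]
\end{lm}

\begin{proof}
Let $\mathcal A_i=\phi_i^*\mathcal A$. Suppose that $\mathcal A_i$ is geometrically isomorphic to $\mathcal A_{i'}\otimes\mathcal L$, with $\mathcal L$ lisse of rank one. Taking determinants shows that $\mathcal L^{\otimes2}$ is geometrically trivial. Then so is $\mathcal L$, because the affine line has no connected \'etale double cover in odd characteristic. Now $\mathcal A_i$ is the Fourier transform of the Artin--Schreier sheaf of $\pm(\kappa\xi^3+c_i\xi)$. By Fourier inversion, the polynomials for $i$ and $i'$ coincide, so $i=i'$.

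The Goursat--Kolchin--Ribet criterion \cite[Proposition 1.8.2]{Katz90} says that, in the absence of such isomorphisms for $i\ne i'$, the geometric monodromy group of $\bigoplus_i\mathcal A_i$ is $\mathrm{SL}_2^d$. Therefore $\bigotimes_i\mathrm{Sym}^{n_i}\mathcal A_i$ is geometrically irreducible of rank $r=\prod_i(n_i+1)\ge2$. The same holds after twisting by the Artin--Schreier sheaf of $\xi t$, for any $\xi\in\F_p$. The twisted sheaf has slopes at most $3/2$ at infinity. Its $H^0_c$ and $H^2_c$ vanish, and the Euler--Poincar\'e formula gives $\dim H^1_c=\mathrm{Swan}_\infty-r\le r/2$. By the trace formula and Deligne's theorem \cite{Del},
\[
\Big|\sum_{t\in\F_p}e_p(\xi t)\prod_iP_{n_i}(A(\phi_i(t)))\Big|\le\frac r2\sqrt p.
\]
To finish, expand the indicator of the interval in additive characters. The absolute values of the coefficients sum to $O(\log p)$.
\end{proof}

\subsection{Local coordinates}
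For an angle $\varphi\in(0,\pi/2)$ put
\[
\cE(z)=\cos\Big(\varphi-\frac z{2p}\Big),\qquad s_p(z)=-\partial_z\log\det(H-\cE(z)),\qquad h(u)=\frac1{4p}\cot\frac u{4p}.
\]
The addition formula for the cotangent gives
\begin{equation}\label{eq:cot}
\frac1{\cos\theta-\cE(z)}=\frac{2p}{\sin(\varphi-z/2p)}\sum_\pm h\big(2p(\varphi\mp\theta)-z\big).
\end{equation}
Hence $s_p(z)$ is the sum of $\sum_\pm h(2p(\varphi\mp\theta)-z)$ over the eigenvalues $\cos\theta$ of $H$. It is a Nevanlinna function, that is, a holomorphic map of the upper half-plane $\C_+$ into its closure. Its representing measure is the counting measure of the points $2p(\varphi\mp\theta)+4\pi p\Z$.

Fix a compact interval $\mathcal J\subset(0,\pi/2)$ of positive length. We take
\[
\varphi=2\pi(\nu+\vartheta)/p,
\]
where $\nu$ is uniform among the integers with $2\pi\nu/p\in\mathcal J$, and $\vartheta$ is independent and uniform in $[0,1)$. Write $p\varphi_0/\pi=\mu_*+x_*$ with $\mu_*\in\Z$ and $0\le x_*<1$. For a label $m=(l,\pm)$ with $-p<l\le p$, set
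\[
\mu(m)=\pm(2\nu-l)-\mu_*,\qquad b_m=2\pi(l+2\vartheta\mp x_*).
\]
For each sign, $\mu(m)$ runs through $\Z/2p\Z$, and $2p(\varphi\mp\theta_{\mu(m)})\equiv b_m$ modulo $4\pi p$.

Let $\Pi$ be the restriction to the $D$ deleted coordinates, and put $y_m=\sqrt{2p}\,\Pi\psi_{\mu(m)}\in[-2,2]^D$. Up to a sign that does not depend on $\nu$, the $j$-th coordinate of $y_m$ is
\begin{equation}\label{eq:ym}
A\Big(\pm\frac\nu\tau+r_j\mp\frac l{2\tau}-\frac{\mu_*}{2\tau}\Big).
\end{equation}
By \eqref{eq:cot}, the resolvent $\mathbf G=(\mathbf H-\cE(z))^{-1}$ satisfies
\begin{equation}\label{eq:M}
\Pi\mathbf G\Pi^T=\frac{M(z)}{\sin(\varphi-z/2p)},\qquad M(z):=\sum_mh(b_m-z)\,y_my_m^T.
\end{equation}

\subsection{The random model}
Put $R=D^6$. Note that $2R\le\log p$.

\begin{lm}[Coupling]\label{lm:coupling}
One can couple $\nu$ with independent Sato--Tate variables $Y_{jm}$, indexed by $1\le j\le D$ and $m=(l,\pm)$ with $|l|\le R$, so that $\E\sum_{j,m}|y_m(j)-Y_{jm}|\lesssim D^{-3}$.
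\end{lm}

\begin{proof}
There are $d\le5D^7$ variables. By \eqref{eq:nonres}, the corresponding affine functions of $\nu/\tau$ in \eqref{eq:ym} are distinct.

Let $F$ be $1$-Lipschitz on $[-2,2]^d$ for the $\ell^1$ metric, with $F(0)=0$. Its Bernstein polynomial of degree $n=D^{20}$ in each variable is bounded by $2d$. It differs from $F$ by at most $2d/\sqrt n\lesssim D^{-3}$. Its coefficients in the orthonormal basis $\prod_iP_{n_i}$ are also bounded by $2d$. By Lemma \ref{lm:indep}, its expectations under the two laws differ by
\[
O\Big(d\,(n+1)^{2d}\,\frac{\log p}{\sqrt p}\Big)=O(p^{-1/3}),
\]
because $d\log n\lesssim(\log p)^{7/10}\log\log p$. The lemma follows from Kantorovich duality.
\end{proof}

Let $Y_m=(Y_{jm})_j\in\R^D$. The random model is
\begin{equation}\label{eq:W}
W(z)=\frac zR+\sum_{|b_m|\le R}\frac{Y_mY_m^T}{b_m-z},\qquad s(z)=\sum_{|b_m|\le R}\frac1{b_m-z}-\partial_z\log\det W(z).
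\end{equation}
The term $z/R$ is a harmless regularization. We also introduce a random shift $\chi$, uniform in $[-\sqrt D,\sqrt D]$. We take $(\nu,Y)$, $\vartheta$ and $\chi$ independent.

\begin{lm}\label{lm:MW}
Let $|\Re z|\le D$ and let $\Im z$ lie in a fixed compact subset of $(0,\infty)$. Then, for every value of $\vartheta$, we have $\E\|M(z)-W(z)\|_{\HS}\lesssim D^{-2}$.
\end{lm}

\begin{proof}
Put $a_m=h(b_m-z)-\mathbf 1_{|b_m|\le R}(b_m-z)^{-1}$. These numbers do not depend on $\nu$, and
\begin{equation}\label{eq:am}
\sum_m|a_m|^2\lesssim\frac1R,\qquad\sum_m|a_m|\lesssim\log p,\qquad\Big|\sum_ma_m\Big|\lesssim\frac DR.
\end{equation}
The first two bounds follow from $h(u)=1/u+O(|u|/p^2)$ for $|u|\le3\pi p$. For the third, note that for each sign $\sum_lh(b_m-z)$ equals the symmetric sum of $(b-z)^{-1}$ over the full lattice of spacing $2\pi$ through the $b_m$. The part of that sum with $|b|>R$ is $O(D/R)$.

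We decompose
\[
M-W=\sum_ma_m(y_my_m^T-1)+\Big(\sum_ma_m-\frac zR\Big)+\sum_{|b_m|\le R}\frac{y_my_m^T-Y_mY_m^T}{b_m-z}.
\]
By \eqref{eq:am} and Lemma \ref{lm:coupling}, the last two terms have expected Hilbert--Schmidt norm $O(D^{-5/2})$.

For the first term, fix a sign and an entry $(j,k)$, and let $Z_l=y_m(j)y_m(k)-\delta_{jk}$. If $j=k$, this is $P_2$ of one Birch sum. If $j\ne k$, it is up to sign a product of two Birch sums with different shifts. A nonzero translation of $\F_p$ fixes no set of one or two elements. So if $l\not\equiv l'\pmod p$, some shift occurs in only one of $Z_l$ and $Z_{l'}$. Using $P_1^2=P_2+1$ and Lemma \ref{lm:indep}, we get $|\E Z_lZ_{l'}|\lesssim p^{-1/2}\log p$. Each residue class modulo $p$ contains two values of $l$. Hence
\[
\E\Big|\sum_la_mZ_l\Big|^2\lesssim\sum_m|a_m|^2+p^{-1/2}(\log p)^3\lesssim\frac1R.
\]
Summing over the $D^2$ entries gives $D^2/R=D^{-4}$, as required.
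\end{proof}

\begin{prop}[Comparison]\label{prop:compare}
For every compact $\mathcal K\subset\C_+$,
\[
\sup_{z\in\mathcal K}|s_p(\chi+z)-s(\chi+z)|\to0\quad\text{in probability}.
\]
Moreover, with probability tending to one, all diagonal entries of $(H-\cE(\chi+\ti))^{-1}$ are $O(D^2(\log p)^2)$.
\end{prop}

\begin{proof}
Let $z$ range over $\chi+\mathcal K'$, where $\mathcal K'\subset\C_+$ is a compact rectangle containing $\mathcal K\cup\{\ti\}$ in its interior. By the mean value inequality, Lemma \ref{lm:MW} also holds for the supremum over this set. Together with \eqref{eq:frame} below, this shows that with probability tending to one,
\[
\|M-W\|_{\HS}\le D^{-7/4},\qquad\|W^{-1}\|\lesssim D\qquad\text{on }\chi+\mathcal K'.
\]
On this event $W^{-1}(M-W)$ has trace norm $O(D^{-1/4})$. So $\|M^{-1}\|\lesssim D$, and $\log\det(W^{-1}M)$ has a holomorphic branch of size $o(1)$.

Extend $G^0=(H^0-\cE(z))^{-1}$ by zero to the deleted coordinates. Then
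\[
G^0=\mathbf G-\mathbf G\Pi^T(\Pi\mathbf G\Pi^T)^{-1}\Pi\mathbf G.
\]
Let $|\cdot|_1$ denote the sum of the absolute values of the entries of a matrix in the basis $(\psi_\mu)$. We have $|\mathbf G|_1\lesssim p\log p$ by \eqref{eq:cot}, and $|\Pi\psi_\mu|^2\le2D/p$. Thus \eqref{eq:M} gives $|G^0|_1\lesssim D^2p(\log p)^2$. By \eqref{eq:V},
\[
\varrho:=|G^0|_1\max_{\mu,\mu'}|\psi_\mu^T\mathbf V\psi_{\mu'}|=o(1).
\]
For $n\geq1$ we have $|\Tr(G^0\mathbf V)^n|\le\varrho^n$ and $|(G^0\mathbf V)^nG^0|_1\le\varrho^n|G^0|_1$. The first bound gives $\log\det(1+G^0\mathbf V)=o(1)$. The second gives $|(H-\cE(z))^{-1}|_1\le2|G^0|_1$, and with \eqref{eq:eigen} this proves the claim about diagonal entries.

Finally, by Jacobi's formula for minors and \eqref{eq:M},
\[
\det(H-\cE)=\det(\mathbf H-\cE)\cdot\det W\cdot\frac{\det(W^{-1}M)\,\det(1+G^0\mathbf V)}{\sin^D(\varphi-z/2p)}.
\]
We apply $-\partial_z\log$. The first factor gives $\sum_mh(b_m-z)$, which is $\sum_{|b_m|\le R}(b_m-z)^{-1}+o(1)$ by \eqref{eq:am}. The fraction contributes $o(1)$ on $\chi+\mathcal K$ by Cauchy's estimate. Comparing with \eqref{eq:W} finishes the proof.
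\end{proof}

\section{Local law for the random model}\label{sec:locallaw}

In this section and the next, $\vartheta$ is fixed, all estimates are uniform in $\vartheta$, and $D\to\infty$. The index $m$ runs over the labels with $|b_m|\le R$, and $j,k$ run over $\{1,\dots,D\}$. The letters $\sa,\sbb$ denote indices of either kind. We write $\eta=\Im z$ and $d_m=D+|b_m|$.

Every subinterval of $[-R,R]$ of length $t$ contains $t/\pi+O(1)$ of the points $b_m$. Summation by parts gives, for $\Im w\ge1$ and $|w|\le R/2$,
\begin{equation}\label{eq:s0}
s_0(w):=\sum_m\frac1{b_m-w}=\ti+O\Big(\frac1{\Im w}+\frac{|w|}R\Big),\qquad\sum_md_m^{-2}\lesssim\frac1D.
\end{equation}

\subsection{Preliminaries}
Define
\[
J=\begin{pmatrix}1&0\\0&R^{-1}\end{pmatrix},\qquad\mathcal L(z)=\begin{pmatrix}\diag(b_m)&Y^T\\Y&0\end{pmatrix}-zJ,\qquad G=\mathcal L(z)^{-1}.
\]
The lower right block of $G$ is $\cG=-W^{-1}$. Put $g=\Tr\cG$. Let $\lambda_\gamma$ be the eigenvalues of the real symmetric matrix $J^{-1/2}\mathcal L(0)J^{-1/2}$. There are real vectors $w_\gamma$ with
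\begin{equation}\label{eq:spectral}
G=\sum_\gamma\frac{w_\gamma w_\gamma^T}{\lambda_\gamma-z},\qquad s=\Tr JG=\sum_mG_{mm}+\frac gR=\sum_\gamma\frac1{\lambda_\gamma-z}.
\end{equation}
We have $\|G\|\le R/\eta$. We also have $G(z)-G(w)=(z-w)G(z)JG(w)$, and hence the Ward identity $\sum_\sbb J_{\sbb\sbb}|G_{\sa\sbb}|^2=\Im G_{\sa\sa}/\eta$.

A superscript $(\sa)$ means that the index $\sa$ has been removed from $\mathcal L$. As for any principal minor, $|s-s^{(\sa)}|\le1/\eta$. With $Q_m=Y_m^T\cG^{(m)}Y_m$, the Schur complement formulas read
\begin{align}
G_{mm}&=\frac1{b_m-z-Q_m},&-\frac1{G_{jj}}&=\frac zR+\sum_{m,m'}Y_{jm}G^{(j)}_{mm'}Y_{jm'},\label{eq:schur1}\\
G_{j\sa}&=-G_{jj}\sum_mY_{jm}G^{(j)}_{m\sa},&G^{(j)}_{\sa\sa}&=G_{\sa\sa}-\frac{G_{j\sa}^2}{G_{jj}}\qquad(\sa\ne j).\label{eq:schur2}
\end{align}

Fix $0<\delta\le1/100$ and let $\mathcal D=\{z:|\Re z|\le D,\ 0<\eta\le10D\}$. Let $\Omega$ be the event that
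\[
\sum_{|b_m|\le C_0D}Y_mY_m^T\ge10D
\]
and that, for all $z\in\mathcal D$ with $\eta\ge1$ and all indices,
\begin{equation}\label{eq:LD}
\begin{gathered}
|Q_m-g^{(m)}|\le D^\delta\|\cG^{(m)}\|_{\HS},\qquad\Big|\sum_mY_{jm}G^{(j)}_{m\sa}\Big|\le D^\delta\Big(\frac{\Im G^{(j)}_{\sa\sa}}\eta\Big)^{1/2},\\
\Big|\sum_{m,m'}Y_{jm}G^{(j)}_{mm'}Y_{jm'}-\sum_mG^{(j)}_{mm}\Big|\le D^\delta\Big(\frac{\Im s^{(j)}}\eta\Big)^{1/2}.
\end{gathered}
\end{equation}
If $C_0$ is a large constant, then $\mathbb P(\Omega^c)$ decays faster than every power of $D$. For the first condition, this is the standard lower bound on the least singular value of a tall matrix with independent bounded entries \cite[Theorem 5.39]{Ver}. At a fixed $z$, the bounds \eqref{eq:LD} follow from the Hanson--Wright and Hoeffding inequalities and the Ward identity. A net argument covers all $z$, because both sides are $D^C$-Lipschitz and the right sides are at least $D^{-C}$. All random variables below are bounded by powers of $D$, so $\Omega^c$ is negligible in expectations.

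On $\Omega$ we have $\Im W\gtrsim\eta/D$ for $z\in\mathcal D$. Since $|Y_m|^2\le4D$, this remains true after removing any one index. From $\Im\cG=\cG^*(\Im W)\cG$ we obtain
\begin{equation}\label{eq:frame}
\|\cG\|\lesssim\frac D\eta,\qquad\cG^*\cG\lesssim\frac D\eta\Im\cG,
\end{equation}
and likewise for $\cG^{(\sa)}$. By the Sherman--Morrison formula, $\cG-\cG^{(m)}=vv^T/(b_m-z-Q_m)$ with $v=\cG^{(m)}Y_m$. Since $|v|^2\lesssim(D/\eta)\Im Q_m$, it follows that
\begin{equation}\label{eq:gm}
|g-g^{(m)}|\lesssim D/\eta.
\end{equation}

\subsection{The self-consistent equation}
\begin{lm}\label{lm:LL}
On $\Omega$, the following holds for $z\in\mathcal D$ with $\eta\ge D^{4\delta}$. With $\Psi=D^\delta\eta^{-1/2}$ and $j\ne k$, each of $s$, $G_{jj}$ and $G^{(j)}_{kk}$ equals $\ti+O(\Psi)$. Moreover,
\[
|G_{jk}|\lesssim\Psi,\qquad|G_{mm}|\lesssim\frac1{d_m},\qquad\Im G_{mm}\lesssim\frac D{d_m^2},\qquad|G_{jm}|\lesssim\frac{\sqrt D}{d_m}.
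\]
\end{lm}

\begin{proof}
Note that $1/D\lesssim\Psi\le D^{-\delta}$. Suppose first that $|s(z)-\ti|\le1/4$. By \eqref{eq:frame}, $|g^{(j)}|/R\le1/\eta$. So \eqref{eq:schur1} and \eqref{eq:LD} give $G_{jj}=-1/s+O(\Psi)$. In particular, $|g|$ and $\Im g$ are both comparable to $D$.

Next, \eqref{eq:frame} and \eqref{eq:gm} give $\|\cG^{(m)}\|_{\HS}^2\lesssim D^2/\eta$, and therefore $Q_m=g+O(D\Psi)$. Since $|b_m-z-g|$ is comparable to $d_m$, we get
\[
G_{mm}=\frac1{b_m-z-g}+O\Big(\frac{D\Psi}{d_m^2}\Big).
\]
Summing over $m$ and using \eqref{eq:s0} yields
\[
s=s_0(z+g)+O(\Psi)=\ti+O(\Psi).
\]
Thus the assumption $|s-\ti|\le1/4$ improves itself. It holds at $\eta=10D$, because removing the $D$ indices $j$ gives $|s-s_0|\le D/\eta$. By continuity in $\eta$, it holds down to $\eta=D^{4\delta}$.

This proves the claims about $s$, $G_{jj}$ and $|G_{mm}|$. The bound on $\Im G_{mm}$ follows from $\Im G_{mm}=(\eta+\Im Q_m)|G_{mm}|^2$. Finally, for $\sa\ne j$, \eqref{eq:schur2} and \eqref{eq:LD} give
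\[
|G_{j\sa}|^2+|G^{(j)}_{\sa\sa}-G_{\sa\sa}|\lesssim\Psi^2\Im G^{(j)}_{\sa\sa}.
\]
Hence $\Im G^{(j)}_{\sa\sa}\le2\Im G_{\sa\sa}$, and the remaining claims follow.
\end{proof}

We now pass to the microscopic scale. Let $z\in\mathcal D$ have $\eta$ in a fixed compact subset of $(0,\infty)$, and put $z_0=\Re z+\ti D^{4\delta}$. By \eqref{eq:spectral} and the Cauchy--Schwarz inequality,
\[
|G_{\sa\sbb}(z)-G_{\sa\sbb}(z_0)|\le\frac{D^{4\delta}}\eta\big(\Im G_{\sa\sa}(z_0)\Im G_{\sbb\sbb}(z_0)\big)^{1/2}.
\]
The same argument applies to $s$. So on $\Omega$, with $\Lambda=CD^{4\delta}$,
\begin{equation}\label{eq:micro}
|s|\le\Lambda,\qquad|G_{jk}|\le\Lambda,\qquad|G_{mm}|\le\frac\Lambda{d_m},\qquad|G_{jm}|\le\frac{\Lambda\sqrt D}{d_m}.
\end{equation}
Here $j=k$ is allowed. By conjugation, the same bounds hold in the lower half-plane.

\section{Derivation of the loop equations}\label{sec:loop}

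Integration by parts will give an equation involving both $s$ and $g$. To close it, we show that $g/D$ and $s$ agree on the microscopic scale, where both have fluctuations of order one.

\subsection{Quantum ergodicity}
\begin{lm}\label{lm:QE}
Let $\mathfrak q=g/D-s$. Uniformly for $z$ in compact subsets of $\C\setminus\R$, we have $\E|\mathfrak q(\chi+z)|\lesssim D^{-1/20}$.
\end{lm}

\begin{proof}
Let $\zeta_\gamma\in\R^D$ be the lower block of $w_\gamma$, and put $\Gamma_{\gamma\gamma'}=\zeta_\gamma\cdot\zeta_{\gamma'}/D-\delta_{\gamma\gamma'}$. Then
\[
\mathfrak q(z)=\sum_\gamma\frac{\Gamma_{\gamma\gamma}}{\lambda_\gamma-z}.
\]
Let $\ell=\sqrt D$, $\eta_1=D^{1/4}$ and $\Psi_1=D^\delta\eta_1^{-1/2}$.

\textit{Step 1.} We show that most $\Gamma_{\gamma\gamma}$ are small. Define
\[
\Phi(z,w)=\sum_{\gamma,\gamma'}\frac{\Gamma_{\gamma\gamma'}^2}{(\lambda_\gamma-z)(\lambda_{\gamma'}-w)}
=\frac{\Tr\cG(z)\cG(w)}{D^2}+\sum_\gamma\frac{1-2|\zeta_\gamma|^2/D}{(\lambda_\gamma-z)(\lambda_\gamma-w)}.
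\]
On $\Omega$, Lemma \ref{lm:LL} and \eqref{eq:frame} give $|\Phi(z,z)|\lesssim1/\eta$ for $z\in\mathcal D$ with $\eta\ge\eta_1$. This function is holomorphic in $z$. Moving the contour up to height $\ell$, we find
\begin{equation}\label{eq:holo}
\int_{-3\ell}^{3\ell}\Phi(t+\ti\eta_1,t+\ti\eta_1)\,dt=O(\log D).
\end{equation}

Now let $z\in\mathcal D$ with $\eta=\eta_1$. For $j\ne k$ we use \eqref{eq:schur2}, bound $|G_{jj}|^2$ by $1+C\Psi_1$, and then average over the $j$-th row of $Y$. With the Ward identity and Lemma \ref{lm:LL}, this gives
\[
\E|G_{jk}|^2\le(1+C\Psi_1)\,\E\sum_m|G^{(j)}_{mk}|^2+D^{-10}\le\frac{1+C'\Psi_1}{\eta_1}.
\]
The diagonal entries contribute $O(D)$ to $\E\|\cG\|_{\HS}^2$. The leading terms therefore cancel in
\begin{equation}\label{eq:cancel}
\E\,\Phi(z,\bar z)=\E\Big[\frac{\|\cG\|_{\HS}^2}{D^2}-\frac{2\Im g}{D\eta_1}+\frac{\Im s}{\eta_1}\Big]\le\frac{C\Psi_1}{\eta_1}.
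\end{equation}

On the other hand,
\[
\tfrac12\Re\big(\Phi(z,\bar z)-\Phi(z,z)\big)=\sum_{\gamma,\gamma'}\Gamma_{\gamma\gamma'}^2\Im\frac1{\lambda_\gamma-z}\Im\frac1{\lambda_{\gamma'}-z}
\]
is a sum of nonnegative terms. We keep those with $\gamma=\gamma'$ and $|\lambda_\gamma|\le2\ell$, and integrate over $|\Re z|\le3\ell$. By \eqref{eq:holo} and \eqref{eq:cancel},
\[
\E\sum_{|\lambda_\gamma|\le2\ell}\Gamma_{\gamma\gamma}^2\lesssim\ell\Psi_1+\eta_1\log D\lesssim\ell\Psi_1.
\]
On $\Omega$, the number of terms in this sum is $O(\ell\Im s(\ti\ell))=O(\ell)$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:Gammasmall}
\E\sum_{|\lambda_\gamma|\le2\ell}|\Gamma_{\gamma\gamma}|\lesssim\ell\Psi_1^{1/2}.
\end{equation}

\textit{Step 2.} We may assume $\Im z>0$. Put $z'=\chi+z$. On $\Omega$ we have $|\mathfrak q(z'+\ti\eta_1)|\lesssim\Psi_1$ by Lemma \ref{lm:LL}. Moreover,
\[
|\mathfrak q(z')-\mathfrak q(z'+\ti\eta_1)|\le\sum_\gamma|\Gamma_{\gamma\gamma}|\,\frac{\eta_1}{|\lambda_\gamma-z'|\,|\lambda_\gamma-z'-\ti\eta_1|}.
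\]
The average of the fraction over $\chi$ is $O(\ell^{-1}\log D)$. By \eqref{eq:Gammasmall}, the terms with $|\lambda_\gamma|\le2\ell$ thus contribute $O(\Psi_1^{1/2}\log D)$ in expectation.

For the other terms, the fraction is $O(\eta_1/(\lambda_\gamma^2+\ell^2))$, and $|\Gamma_{\gamma\gamma}|\le1+|\zeta_\gamma|^2/D$. Their sum is
\[
O\Big(\frac{\eta_1}\ell\big(\Im s(\ti\ell)+D^{-1}\Im g(\ti\ell)\big)\Big)=O(D^{-1/4}).
\]
Since $\Psi_1^{1/2}=D^{\delta/2-1/16}$, the lemma follows.
\end{proof}

\subsection{Integration by parts}
\begin{prop}\label{prop:loop}
The functions $\hat s(z)=s(\chi+z)$ satisfy \eqref{eq:loop} as $D\to\infty$. In addition, $\E|\hat s(\ti)|^4\lesssim1$.
\end{prop}

\begin{proof}
Fix $q$ and a compact set, and choose $\delta$ small depending on $q$. First condition on $\chi$ and absorb it into $z,w_1,\dots,w_q$. Put
\[
F=\prod_rs(w_r),\qquad F_r=\prod_{r'\ne r}s(w_{r'}).
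\]
Summing $(\mathcal LG)_{jj}=1$ over $j$ gives
\begin{equation}\label{eq:SD}
\sum_{j,m}Y_{jm}G_{jm}(z)=D+\frac{zg(z)}R.
\end{equation}
We multiply by $F$ and take expectations. Write $\partial=\partial/\partial Y_{jm}$. Since $Y_{jm}$ is bounded with mean $0$ and variance $1$, Taylor's formula gives
\begin{equation}\label{eq:stein}
\big|\E[Y_{jm}G_{jm}F]-\E[\partial(G_{jm}F)]\big|\lesssim\E\sup_{|Y_{jm}|\le2}|\partial^2(G_{jm}F)|.
\end{equation}
The derivatives are
\[
\partial G_{jm}=-G_{jm}^2-G_{jj}G_{mm},\qquad\partial^2G_{jm}=2G_{jm}^3+6G_{jm}G_{jj}G_{mm},\qquad\partial s(w)=-2\partial_wG_{jm}(w).
\]

\textit{The error term.} We claim that on $\Omega$, the bounds \eqref{eq:micro} for $G_{mm}$, $G_{jj}$, $G_{jm}$ and $s$ persist, up to a factor $2$, when $Y_{jm}$ is changed by any $t\in[-4,4]$. Let $S$ be the $2\times2$ block of $G$ on the indices $\{m,j\}$, multiplied on both sides by $\diag(\sqrt{d_m},1)$. Then $\|S\|\le2\Lambda$. The change of $Y_{jm}$ replaces $S$ by
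\[
\Big(1+\frac t{\sqrt{d_m}}\,S\begin{pmatrix}0&1\\1&0\end{pmatrix}\Big)^{-1}S=S+O\Big(\frac{\Lambda^2}{\sqrt{d_m}}\Big).
\]
Since $\Lambda=o(\sqrt D)$, this proves the claim for the three entries. For $s$, it then follows from the formula for $\partial s$ and Cauchy's estimate.

Using $D/d_m^2\le1/d_m$ and Cauchy's estimate again, we obtain
\[
|G_{jm}|+|\partial F|\lesssim\frac{\Lambda^C\sqrt D}{d_m},\qquad|\partial G_{jm}|+|\partial^2F|\lesssim\frac{\Lambda^C}{d_m},\qquad|\partial^2G_{jm}|\lesssim\frac{\Lambda^C\sqrt D}{d_m^2},
\]
where $C$ depends only on $q$. So the right side of \eqref{eq:stein} is $O(\Lambda^C\sqrt D/d_m^2)$. By \eqref{eq:s0}, its sum over $j$ and $m$ is $O(\Lambda^C\sqrt D)$.

\textit{The main term.} By \eqref{eq:spectral} and the resolvent identity,
\[
\sum_{j,m}G_{jj}G_{mm}=\Big(s-\frac gR\Big)g,\qquad\sum_{j,m}G_{jm}(z)G_{jm}(w)=\frac{g(z)-g(w)}{z-w}-\frac{\Tr\cG(z)\cG(w)}R.
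\]
At $w=z$, the difference quotient is $g'(z)$. By \eqref{eq:micro}, the terms containing $1/R$, here and in \eqref{eq:SD}, are $O(\Lambda^2D^{-4})$. Summing \eqref{eq:stein} and dividing by $D$, we arrive at
\[
\E\Big[\Big(1+\frac{s(z)g(z)+g'(z)}D\Big)F+\frac2D\sum_r\partial_{w_r}\Big(\frac{g(z)-g(w_r)}{z-w_r}\Big)F_r\Big]=O\big(\Lambda^CD^{-1/2}\big).
\]

Now average over $\chi$ and substitute $g/D=s+\mathfrak q$. By Cauchy's formula, Lemma \ref{lm:QE} also bounds the derivatives and difference quotients of $\mathfrak q$. Each of them is multiplied by at most $q+1$ factors $s$, which are bounded by $\Lambda$ on $\Omega$. Hence the left side of \eqref{eq:loop} is $O(\Lambda^CD^{-1/20})$. This tends to zero for small $\delta$.

For the last claim, take $q=2$, $z=\ti$ and $w_1=w_2=-\ti$ in \eqref{eq:loop}. The leading term is then $|\hat s(\ti)|^4$. By \eqref{eq:spectral}, $|\hat s'(\ti)|$ and the differentiated difference quotient are both at most $\Im\hat s(\ti)$. So
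\[
\E|\hat s(\ti)|^4\le\E|\hat s(\ti)|^3+5\,\E|\hat s(\ti)|^2+o(1),
\]
and the fourth moment is bounded.
\end{proof}

\section{Proof of the main results}\label{sec:conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Proposition \ref{prop:loop} is uniform in $\vartheta$, so it also holds for random $\vartheta$. By Theorem \ref{thm:BH}, the poles of $\hat s$ converge to $\Sine$ with intensity $1/\pi$.

Nevanlinna functions that are bounded at $\ti$ form a normal family. Locally uniform convergence of such functions implies vague convergence of their representing measures. Since $\hat s(\ti)$ is tight, Proposition \ref{prop:compare} shows that the poles of $s_p(\chi+\cdot)$ have the same limit.

The function $s_p(\chi+\cdot)$ is the function $s_p$ for the angle $\varphi-\chi/2p$. The law of this angle is within $o(1)$ of the uniform law on $\mathcal J$ in total variation. So we may now take $\varphi$ uniform on $\mathcal J$ and drop $\chi$. The poles of $s_p$ in a bounded set come from the eigenvalues $\sigma$ of $H$ near $\cos\varphi$, and they are located at
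\[
2p(\varphi-\arccos\sigma)=\pi p\,\rho(\cos\varphi)(\sigma-\cos\varphi)+O(1/p).
\]
Put $E=\sqrt{p/N}\cos\varphi$. By \eqref{eq:HHX} and Weyl's inequality, $Z_X(E)$ converges to $\Sine$ with intensity $1$.

Up to $o(1)$ in total variation, $E$ has the law with density proportional to $\rho$ on the interval $\cos\mathcal J$. So the convergence holds for this law on every compact subinterval of $(0,1)$. The uniform law on $I$ is a total variation limit of mixtures of such laws. This proves (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Let $E$ have density proportional to $\rho$ on $I$. Let $\phi\ge0$ be continuous and compactly supported, with integral $1$. Integrating in $E$ term by term and using Theorem \ref{thm:local}, we get
\[
\E\int\phi\,dZ_X(E)=\frac{\#\{i:\sigma_i\in I\}}{N\int_I\rho}+o(1)\longrightarrow1.
\]
The limit is the mean of the same statistic under $\Sine$. Since these nonnegative variables also converge in distribution, they are uniformly integrable.

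Let $F$ be continuous and compactly supported on $[0,\infty)$. For a configuration with ordered points $t_i$, consider the functional
\[
\sum_i\phi(t_i)F(t_{i+1}-t_i).
\]
It is almost surely continuous at $\Sine$, and it is bounded by $\|F\|_\infty\sum_i\phi(t_i)$. Its expectation for $Z_X(E)$ therefore converges to its expectation for $\Sine$. The latter is the integral of $F$ against the GOE gap law. Integrating in $E$ as before, the former equals
\[
\frac1{N\int_I\rho}\sum_{\sigma_i\in I}F\big(N\rho(\sigma_i)(\sigma_{i+1}-\sigma_i)\big)+o(1).
\]
This proves vague convergence of the spacing distributions. The limit is a probability measure, so the convergence is weak.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:deloc}]
Choose $\mathcal J$ so that $\cos\mathcal J$ contains $I$ in its interior. By Proposition \ref{prop:compare}, outside a set of angles $\varphi\in\mathcal J$ of measure $o(1)$, the diagonal entries of $(H-\cE(\ti))^{-1}$ are $O(D^2(\log p)^2)$. Fix such an angle.

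The imaginary part of $\cE(\ti)$ is comparable to $1/p$. By the Ward identity, every column of $(H-\cE(\ti))^{-1}$ has squared norm $O(pD^2(\log p)^2)$. By \eqref{eq:HHX} and the resolvent identity, the same bound holds with $\sqrt{N/p}\,H_X$ in place of $H$.

Let $E=\sqrt{p/N}\cos\varphi$, and let $w$ be a unit eigenvector of $H_X$ whose eigenvalue is within $1/(2N)$ of $E$. Pairing $w$ with these columns gives
\[
\|w\|_\infty^2\lesssim\frac{D^2(\log p)^2}p=o\Big(\frac{(\log N)^3}N\Big).
\]
So if the theorem fails for $\sigma_i$, then every $E$ within $1/(2N)$ of $\sigma_i$ lies in an exceptional set $\mathcal B$ of measure $o(1)$. The number of such $i$ is at most
\[
N\int_{\mathcal B}\#\Big\{i:|\sigma_i-E|\le\frac1{2N}\Big\}\,dE.
\]
This is $o(N)$ by the uniform integrability established in the previous proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL1} A.~Adhikari and M.~Lemm. A local law for singular values from Diophantine equations. arXiv:2005.04102.

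\bibitem{AL2} A.~Adhikari and M.~Lemm. Universal eigenvalue statistics for dynamically defined matrices. arXiv:2201.00851.

\bibitem{ALY} A.~Adhikari, M.~Lemm and H.-T.~Yau. Global eigenvalue distribution of matrices defined by the skew-shift. \emph{Anal. PDE} 14:1153--1198, 2021.

\bibitem{BH} P.~Bourgade and J.~Huang. Loop equations characterize random matrix statistics. arXiv:2607.07617.

\bibitem{CL} C.~Chen and Y.~Li. Linking effective Ratner equidistribution to the semicircle law for skew-shift matrices. arXiv:2607.01655.

\bibitem{Del} P.~Deligne. La conjecture de Weil II. \emph{Publ. Math. IH\'ES} 52:137--252, 1980.

\bibitem{EY} L.~Erd\H os and H.-T.~Yau. \emph{A Dynamical Approach to Random Matrix Theory}. Courant Lecture Notes 28, 2017.

\bibitem{FKM} \'E.~Fouvry, E.~Kowalski and Ph.~Michel. A study in sums of products. \emph{Philos. Trans. Roy. Soc. A} 373, 2015.

\bibitem{GHW} Guionnet, Huang and Wang. Bulk universality for polynomials of Wigner matrices. arXiv:2612.10014.

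\bibitem{HHW} Y.~He, J.~Huang and X.~Wang. Bulk universality of random regular graphs. arXiv:2610.08127.

\bibitem{Katz87} N.~M.~Katz. On the monodromy groups attached to certain families of exponential sums. \emph{Duke Math. J.} 54:41--56, 1987.

\bibitem{Katz90} N.~M.~Katz. \emph{Exponential Sums and Differential Equations}. Annals of Mathematics Studies 124, 1990.

\bibitem{KS} N.~M.~Katz and P.~Sarnak. \emph{Random Matrices, Frobenius Eigenvalues, and Monodromy}. AMS Colloquium Publications 45, 1999.

\bibitem{KSa} E.~Kowalski and W.~Sawin. Kloosterman paths and the shape of exponential sums. \emph{Compos. Math.} 152:1489--1516, 2016.

\bibitem{MR} J.~Marklof and Z.~Rudnick. Quantum unique ergodicity for parabolic maps. \emph{Geom. Funct. Anal.} 10:1554--1578, 2000.

\bibitem{OAI} OpenAI. GOE bulk universality for fixed-degree random regular graphs. Preprint, github.com/openai/math, 2026.

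\bibitem{Ria} V.~Riabov. Loop equations characterize the Hua--Pickrell, Sine and Airy processes for all $\beta>0$. arXiv:2612.46321.

\bibitem{RSZ} Z.~Rudnick, P.~Sarnak and A.~Zaharescu. The distribution of spacings between the fractional parts of $n^2\alpha$. \emph{Invent. Math.} 145:37--57, 2001.

\bibitem{Seba} P.~\v Seba. Wave chaos in singular quantum billiard. \emph{Phys. Rev. Lett.} 64:1855--1858, 1990.

\bibitem{Ver} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press, 2012.

\bibitem{Yur} V.~A.~Yurovsky. Exploring integrability-chaos transition with a sequence of independent perturbations. arXiv:2208.00039.

\end{thebibliography}

\end{document}
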